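\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Degenerate convection-diffusion and the zero-flux boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the zero-flux problem for the parabolic-hyperbolic equation $u_t+\dv(f(x,u)-\nabla P(u))=0$ in a smooth bounded domain has exactly one entropy solution, in every dimension. For strongly degenerate diffusion, uniqueness was known in one dimension. The function $P$ may be constant on infinitely many intervals, and $f$ need only be continuous in $u$, with no genuine nonlinearity. A hard constraint $u\le1$ is also allowed. We approximate the problem by nonlinear diffusion and identify the relaxed limits by comparison and $L^1$ contraction. This also yields strong convergence in the vanishing viscosity limit and in the stiff porous medium limit. The main step is to show that the normal flux of a stationary solution vanishes at the wall in the sense of strong traces.
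\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected open set with smooth boundary and outward normal $n$. We are given a flux $f:\overline\Omega\times[0,1]\to\R^d$ and a function $P:[0,1]\to\R$ such that
$$
f\hbox{ and }D_xf\hbox{ are continuous, and } f(x,0)=0; \leqno(\mathbf{A1})
$$
$$
P\hbox{ is continuous and nondecreasing, and }P(0)=0. \leqno(\mathbf{A2})
$$
Complete the graph of $P$ by a vertical ray:
$$
\G:=\{(\lambda,P(\lambda)):0\le\lambda\le1\}\cup\big(\{1\}\times[P(1),\infty)\big).
$$
We study a density $u$ and a pressure $p$ which solve
$$
\left\{\begin{array}{ll}
u_t+\dv(f(x,u)-\nabla p)=0,\quad (u,p)\in\G&\hbox{ in }\Omega_T:=(0,T)\times\Omega;\\
(f(x,u)-\nabla p)\cdot n=0&\hbox{ on }(0,T)\times\partial\Omega.
\end{array}\right.\leqno(Z)
$$
The initial data $u_0$ belongs to the set $\A$ of measurable $w:\Omega\to[0,1]$ with $\int w<|\Omega|$. This excludes only $w\equiv1$.

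If $f(x,1)=0$, the ray plays no role and $(Z)$ is the zero-flux problem for
\begin{equation}\label{dp}
u_t+\dv f(x,u)=\Delta P(u).
\end{equation}
Otherwise $p-P(u)$ is the multiplier of the constraint $u\le1$. For $P=0$ and $f=-u\nabla\Phi$ one obtains the crowd motion model of \cite{MRS} in a closed room.

\subsection{The uniqueness problem}

Equation \eqref{dp} describes, for instance, the settling of a suspension in a closed vessel \cite{BEK}. On an interval where $P$ is constant it is a first order conservation law, so an entropy condition is needed. The Cauchy and Dirichlet problems are well understood, beginning with the work of Carrillo \cite{C}; see also \cite{KR,MPT}.

The zero-flux condition presents a different difficulty. Write $J_u=f(x,u)-\nabla p$. For two solutions, the flux of $|u-v|$ is $\sgn(u-v)(J_u-J_v)$. The boundary condition says only that the \emph{weak} normal trace of $J_u-J_v$ vanishes, and this information is lost on multiplication by the sign.

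For $P=0$, B\"urger, Frid and Karlsen \cite{BFK} proved well-posedness for genuinely nonlinear fluxes. Their argument and its extension \cite{AS} rest on the strong trace theorems of Vasseur and Panov \cite{V,Pa}. Andreianov and Bouhsiss \cite{AB} treated equations without hyperbolic degeneracy. Frid and Li \cite{FL} treated product domains in which the diffusion acts parallel to the impermeable wall.

The closest work is that of Andreianov and Karimou Gazibo \cite{AG}. For $f=f(u)$ and $P$ constant on an interval $[0,u_c]$, they introduced the notion of solution used below. They proved existence under a genuine nonlinearity assumption and uniqueness for $d=1$. Their proof needs a strong boundary trace for the flux of stationary solutions, and they left the case $d\ge2$ open. The question has come up again for drift-diffusion with saturation, where $f=-\mathrm m(u)\nabla V(x)$. Carrillo, Fern\'andez-Jim\'enez and G\'omez-Castro \cite{CFG} construct solutions by approximation, list their uniqueness as an open problem, and suggest entropy solutions as a possible uniqueness class. To our knowledge these questions have remained open.

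\medskip

$\circ$ {\it Our contribution:} We prove existence and uniqueness of entropy solutions under $(\mathbf{A1})$ and $(\mathbf{A2})$ alone.

The plan resembles that of Alexander, Kim and Yao \cite{AKY}. Their comparison principle for a Hele-Shaw problem applies only to strictly separated pairs, and so does not give uniqueness. They approximate the problem by the porous medium equation, use the half-relaxed limits of the approximations as barriers, and close the remaining gap by $L^1$ contraction. Uniqueness and convergence of the approximation then follow together, with no need for a compactness estimate. Our argument is similar, with Young measures in place of half-relaxed limits. Our comparison principle is also restricted: one of the two solutions must be stationary and have a strong flux trace. That such a restricted principle suffices is the observation of \cite{AB,AG}, based on B\'enilan's integral solutions \cite{Be}.

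The new work is to show that relaxed limits of the stationary approximations are barriers of this kind. There are two ingredients. First, the normal derivative of the pressure has a strong trace, whether or not the density has one. Second, any oscillation of the density which survives at the wall, and which affects the normal flux, makes the wall a strict sink for $|u-v|$. Comparing a relaxed limit with an independent copy of itself then rules out these oscillations, together with all oscillations in the interior.

\subsection{Summary of results}

We assume $(\mathbf{A1})$ and $(\mathbf{A2})$ throughout, and $\|\cdot\|$ denotes the norm of $L^1(\Omega)$. Entropy solutions are introduced in Definition~\ref{def}.

\begin{theorem}[Well-posedness]\label{main}
For every $u_0\in\A$, problem $(Z)$ has an entropy solution. Its density $u$ is unique and belongs to $C([0,T];L^1(\Omega))$. Any two entropy solutions satisfy
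$$
\|(u(t)-\tilde u(t))_+\|\le\|(u_0-\tilde u_0)_+\|\quad\hbox{ for }0\le t\le T.
$$
If $f(\cdot,1)=0$, one can take $p=P(u)$.
\end{theorem}

To state the convergence result, let $f_m$ satisfy $(\mathbf{A1})$ and set $f_m(x,\lambda):=f_m(x,1)$ for $\lambda>1$. Let $P_m:[0,\infty)\to[0,\infty)$ be continuous and strictly increasing, with $P_m(0)=0$. Suppose that
\begin{equation}\label{approx}
\begin{gathered}
f_m\to f\hbox{ and }D_xf_m\to D_xf\hbox{ uniformly},\qquad \sup_mP_m(1)<\infty,\\
P_m\to P\hbox{ on }[0,1),\qquad P_m\to\infty\hbox{ on }(1,\infty).
\end{gathered}
\end{equation}
We consider
$$
\partial_tu_m+\dv\big(f_m(x,u_m)-\nabla P_m(u_m)\big)=0,\quad\hbox{ with zero flux on }\partial\Omega.\leqno(Z)_m
$$

\begin{theorem}[Convergence as $m\to\infty$]\label{conv}
Let $u_m$ be weak solutions of $(Z)_m$ with initial data $u_0\in\A$. Then $u_m$ converges in $L^1(\Omega_T)$ to the entropy solution of $(Z)$.
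\end{theorem}

This covers the vanishing viscosity limit for \eqref{dp}. With $P_m(\lambda)=\lambda^m$ it gives the limit of \cite{AKY} for a nonlinear flux in a closed room. Both theorems follow from the regularity statement that was missing in \cite{AG}.

\begin{theorem}[Strong trace of the flux]\label{stat}
For $w\in\A$ and $\tau>0$, the zero-flux problem
\begin{equation}\label{res}
v+\tau\dv(f(x,v)-\nabla q)=w,\qquad (v,q)\in\G,
\end{equation}
has an entropy solution, and $v$ is unique. Moreover
$$
\lim_{\e\to0}\frac1\e\int_{\{\dist(x,\partial\Omega)<\e\}}\big|(f(x,v)-\nabla q)\cdot\nabla\dist(x,\partial\Omega)\big|\,dx=0.
$$
\end{theorem}

\subsection{An outline of the paper}

Section 2 defines relaxed solutions and proves the restricted comparison principle by doubling the variables, along the lines of \cite{C,KR,AG}. Section 3 shows that limits of $(Z)_m$ are relaxed solutions. Section 4 contains the analysis at the wall and the proof of Theorem~\ref{stat}. Theorems~\ref{main} and~\ref{conv} are proved in section 5. A linear elliptic estimate is deferred to the appendix.

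\subsection{Remarks on the scope of the results}

\begin{itemize}
\item[1.] We do not claim that the pressure is unique on $\{u=1\}$.
\item[2.] Smoothness of $\partial\Omega$ is used in the appendix and in the choice of test functions. Lipschitz domains are not covered.
\item[3.] The reduction to \eqref{res} requires $f$ to be independent of time. In particular we do not treat the nonlocal drifts which are also mentioned as a problem in \cite{CFG}.
\end{itemize}

\section{On entropy solutions}

We set $\sgn0=0$ and
$$
F(x,\lambda,k):=\sgn(\lambda-k)\big(f(x,\lambda)-f(x,k)\big).
$$
Both $F$ and $D_xF$ are uniformly continuous. Let $\varpi$ be a common modulus of continuity for $f$, $D_xf$, $F$ and $D_xF$. From now on $\dv f(x,k)$ denotes the divergence in $x$ with the second argument frozen.

For $s\ge0$ the set $\G^{-1}(s)=\{\lambda:(\lambda,s)\in\G\}$ is a compact interval, whose left endpoint we denote by $\lambda_*(s)$. We call $s$ \emph{regular} if this interval is a point. The remaining values form an at most countable set $\{s_1,s_2,\dots\}$, and we write $I_i=[\alpha_i,\beta_i]:=\G^{-1}(s_i)$. The gradient of an $H^1$ function vanishes a.e.\ on the set where its value is not regular.

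As in \cite{DP,EGHM}, we allow the density to be a Young measure. We represent it by a function of an extra variable $a\in(0,1)$, and $\la\cdot\ra$ denotes integration in $a$. When two solutions appear together they have independent extra variables, and $\la\cdot\ra$ integrates over both.

\begin{definition}\label{def}
Let $u(t,x,a)$ and $r(t,x,a)$ be bounded and measurable, and let $p\in L^2(0,T;H^1(\Omega))$ satisfy $(u,p)\in\G$ a.e. Put $J_u:=f(x,u)-\nabla p$. We call $u$ a relaxed solution of $(Z)$, with pressure $p$, source $r$ and initial data $u_0$, if for all nonnegative $\varphi\in C_c^\infty([0,T)\times\overline\Omega)$ and all $0<k<1$,
\begin{equation}\label{W}
\int_{\Omega_T}\la u\varphi_t+J_u\cdot\nabla\varphi+r\varphi\ra+\int_\Omega u_0\varphi(0)=0,
\end{equation}
\begin{equation}\label{E}
\begin{split}
\int_{\Omega_T}\Big\la|u-k|\varphi_t+\big(F(x,u,k)-\nabla|p-P(k)|\big)\cdot\nabla\varphi+\sgn(u-k)\big(r-\dv f(x,k)\big)\varphi\Big\ra&\\
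+\int_\Omega|u_0-k|\varphi(0)+\int_0^T\!\!\int_{\partial\Omega}|f(x,k)\cdot n|\varphi&\ge0.
\end{split}
\end{equation}
It is an entropy solution if it does not depend on $a$.

Stationary solutions are defined in the same way, deleting the variable $t$ and the terms with $\varphi_t$ and $u_0$. A solution of \eqref{res} is a stationary solution $v$ with source $(w-v)/\tau$. For $(Z)$ the source is zero unless otherwise stated.
\end{definition}

When $f=f(u)$, $f(1)=0$ and $p=P(u)$, entropy solutions are those of \cite{BFK,AG}. By approximation, Lipschitz test functions are admissible.

\subsection{Parabolic dissipation}

For $(k,s)\in\G$ put $\sigma:=\sgn(u+p-k-s)$ and
$$
\mathcal I_u(k,s;\varphi):=\int_{\Omega_T}\Big\la|u-k|\varphi_t+\big(F(x,u,k)-\nabla|p-s|\big)\cdot\nabla\varphi+\sigma\big(r-\dv f(x,k)\big)\varphi\Big\ra+\int_\Omega|u_0-k|\varphi(0).
$$
Note that $\sigma=\sgn(u-k)$ whenever $u\ne k$. Let $\psi_\delta(s):=\max(-1,\min(1,s/\delta))$. The following is Carrillo's lemma \cite{C}, with the boundary terms retained.

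\begin{lemma}\label{diss}
Let $u$ be a relaxed solution, possibly stationary. Let $(k,s)\in\G$ and $\varphi\ge0$.
\begin{itemize}
\item[(a)] If $s$ is regular, then as $\delta\to0$
$$
\int_{\Omega_T}\psi_\delta'(p-s)|\nabla p|^2\varphi\le\mathcal I_u(k,s;\varphi)+\int_0^T\!\!\int_{\partial\Omega}\sgn(p-s)f(x,k)\cdot n\,\varphi+o(1).
$$
The error is bounded by $C\|\varphi\|_{W^{1,\infty}}$, uniformly in $k,s,\delta$. This part uses only \eqref{W}.
\item[(b)] In all cases, $\mathcal I_u(k,s;\varphi)+\int_0^T\!\int_{\partial\Omega}|f(x,k)\cdot n|\varphi\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
1. Let $\psi$ be Lipschitz and nondecreasing, and let $B'=\psi\circ P$. Put $\bar u=\la u\ra$, extended by $u_0$ for $t<0$. Since $(\bar u,p)\in\G$, convexity gives
$$
(\bar u(t)-\bar u(t-h))\psi(p(t))\ge B(\bar u(t))-B(\bar u(t-h)).
$$
Integrate the equation \eqref{W} over $(t-h,t)$, test with $\psi(p(t))\varphi(t)/h$, integrate in $t$ and let $h\to0$. As in \cite{AL}, this yields
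\begin{equation}\label{chain}
\int_{\Omega_T}\Big[B(\bar u)\varphi_t+\la J_u\ra\cdot\nabla(\psi(p)\varphi)+\la r\ra\psi(p)\varphi\Big]+\int_\Omega B(u_0)\varphi(0)\ge0.
\end{equation}

2. Let $s$ be regular. Take $\psi=\psi_\delta(\cdot-s)$ and $B(k)=0$. As $\delta\to0$ we have $\psi(p)\to\sigma$, $B(\bar u)\to\la|u-k|\ra$ and $B(u_0)\to|u_0-k|$, boundedly. Almost everywhere on $\{\nabla p\neq0\}$ we have $u=\lambda_*(p)$. Therefore
$$
\la f(x,u)\ra\cdot\nabla\psi(p)=f(x,k)\cdot\nabla\psi(p)+\dv[\Theta_\delta(x,p)]-(\dv_x\Theta_\delta)(x,p),
$$
where
$$
\Theta_\delta(x,\varrho):=\int_s^\varrho\psi_\delta'(\varrho'-s)\big(f(x,\lambda_*(\varrho'))-f(x,k)\big)\,d\varrho'.
$$
Since $\lambda_*$ is continuous at $s$, both $\Theta_\delta$ and $\dv_x\Theta_\delta$ tend to zero uniformly. They are bounded independently of $k,s,\delta$. Inserting this identity in \eqref{chain} and integrating by parts gives (a).

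3. Part (b) is \eqref{E} if $0<k<1$, and follows from (a) if $s>P(1)$. For $(k,s)=(1,P(1))$, average the limits of these two inequalities as $k\uparrow1$ and $s\downarrow P(1)$. For $(k,s)=(0,0)$, average \eqref{W} and the limit of \eqref{E} as $k\downarrow0$.
\end{proof}

\subsection{Comparison principle}

Let $\ell(x):=\dist(x,\partial\Omega)$, and for $x$ near $\partial\Omega$ let $z=z(x)$ be the nearest boundary point. Extend $n$ to a smooth field on $\overline\Omega$ with $|n|\le1$ and $n=-\nabla\ell$ near $\partial\Omega$. We write
$$
\Omega^\e:=\{x\in\Omega:\ell(x)<\e\},\qquad \M_\e g:=\frac1\e\int_{\Omega^\e}g\,dx,\qquad \zeta_\e:=\min(\ell/\e,1).
$$
We say that $g$ has the \emph{strong trace} $g_0\in L^1(\partial\Omega)$ if $\M_\e|g-g_0(z)|\to0$.

Our mollifier is shifted into $\Omega$ and stretched along the wall by a factor $M\ge1$. Fix a probability density $\omega\in C_c^\infty(B_1)$ and put
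$$
\omega_\e(x,y):=\frac{\det A(x)}{\e^d}\,\omega\Big(A(x)\frac{y-x}\e+2n(x)\Big),\qquad A:=\frac1M\,\mathrm{Id}+\Big(1-\frac1M\Big)n\otimes n.
$$
For $x$ near the wall and $y$ in the support of $\omega_\e(x,\cdot)$, the component of $y-x$ along $n(x)$ lies in $(-3\e,-\e)$, and the orthogonal component has length less than $M\e$. Hence, for small $\e$ and all $x\in\overline\Omega$, $\omega_\e(x,\cdot)$ is a probability density with compact support in $\Omega\cap B_{3M\e}(x)$. Moreover
\begin{equation}\label{kernel}
\omega_\e+\e|\nabla_y\omega_\e|+|(\nabla_x+\nabla_y)\omega_\e|\le C_M\e^{-d},\qquad\int(\nabla_x+\nabla_y)\omega_\e\,dy=0.
\end{equation}

Let $u$ be a relaxed solution with pressure $p$ and source $r$. Let $v$ be a stationary relaxed solution with pressure $q$ and source $\tilde r$. For $\tau>0$ and $0\le\theta\in C_c^\infty([0,T))$, define
$$
\mathcal R:=\int_{\Omega_T}\Big\la|u-v|\theta'+\frac\theta\tau\big(|u-v+\tau(r-\tilde r)|-|u-v|\big)\Big\ra+\theta(0)\int_\Omega\la|u_0-v|\ra.
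$$
If $u$ is stationary, we set instead $\mathcal R:=\frac1\tau\int_\Omega\la|u-v+\tau(r-\tilde r)|-|u-v|\ra$. Finally, suppressing $t$, let
$$
K(x,y):=F(x,u(x),v(y))-\sgn(p(x)-q(y))\big(\nabla p(x)-\nabla q(y)\big),
$$
$$
K_\e(x):=\int\omega_\e(x,y)\la K(x,y)\ra\cdot n(x)\,dy.
$$

\begin{proposition}\label{cp}
\begin{itemize}
\item[(a)] If $\M_\e\la|J_v\cdot n|\ra\to0$, then $\mathcal R\ge0$.
\item[(b)] If $u$ is stationary, then $\mathcal R\ge\limsup_{\e\to0}\M_\e K_\e$ for every $M\geq1$.
\end{itemize}
\end{proposition}

\begin{proof}
1. Let $\varphi(t,x,y)\ge0$ be a test function with compact support in $y\in\Omega$. In this step $u,p,r$ are evaluated at $(t,x)$ and $v,q,\tilde r$ at $y$. Let $X$ and $Y$ be the sets where $p$ and $q$, respectively, take regular values.

Apply Lemma~\ref{diss} to $u$ with $(k,s)=(v(y),q(y))$, using (a) on $Y$ and (b) off $Y$. Apply it to $v$ with $(k,s)=(u(t,x),p(t,x))$, using (a) on $X$ and (b) off $X$. Integrate each inequality over the remaining variables. The errors still tend to zero with $\delta$, by dominated convergence. To the sum we add the identities
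\begin{align*}
-\int\psi_\delta(p-q)\nabla p\cdot\nabla_y\varphi&=-\int\psi_\delta'(p-q)\nabla p\cdot\nabla q\,\varphi,\\
\int\psi_\delta(p-q)\nabla q\cdot\nabla_x\varphi-\int_{\{x\in\partial\Omega\}}\psi_\delta(p-q)\nabla q\cdot n(x)\,\varphi&=-\int\psi_\delta'(p-q)\nabla p\cdot\nabla q\,\varphi.
\end{align*}
Since $\nabla p=0$ off $X$ and $\nabla q=0$ off $Y$, the terms with $\psi_\delta'$ add up to
$$
\int_{X\times Y}\psi_\delta'(p-q)|\nabla p-\nabla q|^2\varphi\ge0.
$$
As $\delta\to0$, the boundary terms add up to $\sgn(p-q)(f(x,v)-\nabla q)\cdot n(x)$ on $Y$, and to $|f(x,v)\cdot n(x)|$ off $Y$. With $\sigma=\sgn(u+p-v-q)$ we obtain
\begin{equation}\label{doubled}
\begin{split}
\int\Big\la|u-v|\varphi_t+K\cdot(\nabla_x+\nabla_y)\varphi+\sigma(r-\tilde r)\varphi+E\Big\ra+\int\la|u_0-v|\ra\varphi(0)&\\
+\int_{\{x\in\partial\Omega\}}\big\la|(f(x,v)-\nabla q)\cdot n(x)|\big\ra\varphi&\ge0,
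\end{split}
\end{equation}
where
$$
E=\big(F(y,u,v)-F(x,u,v)\big)\cdot\nabla_y\varphi+\sigma\big(\dv f(y,u)-\dv f(x,v)\big)\varphi.
$$

2. Take $\varphi=\theta(t)\zeta(x)\omega_\e(x,y)$, with $\zeta=1$ or $\zeta=\zeta_\e$, and let $\e\to0$.

Up to an error $C\varpi(3M\e)\varphi$, the term $E$ is the value at $(\lambda,k)=(u(t,x),v(y))$ of
$$
E_0(\lambda,k):=\dv_y\big[(F(y,\lambda,k)-F(x,\lambda,k))\varphi\big].
$$
For fixed $\lambda,k$ this has integral zero in $y$. Also $|E_0(\lambda,k)-E_0(\lambda,k')|\le C_M\e^{-d}\varpi(|k-k'|)$. Comparing $k=v(y)$ with $k'=v(x)$, and using continuity of translations in $L^1$, we get $\int\la E\ra\to0$.

Next, $K(x,x+h)\to K(x,x)$ in $L^1$ as $h\to0$. Indeed the sign converges in measure on $\{p\ne q\}$, while $\nabla p=\nabla q$ a.e.\ on $\{p=q\}$. By \eqref{kernel}, it follows that $\int\theta\zeta\la K\ra\cdot(\nabla_x+\nabla_y)\omega_\e\to0$.

Finally, $\sigma$ is a subgradient of $|\cdot|$ at $u-v$, so
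$$
\tau\sigma(r-\tilde r)\le|u-v+\tau(r-\tilde r)|-|u-v|.
$$
Thus the first line of \eqref{doubled} is at most $\mathcal R+\int\theta\omega_\e\la K\ra\cdot\nabla\zeta+o(1)$.

3. If $\zeta=1$, the second line of \eqref{doubled} is at most $C_M\M_{5\e}\la|J_v\cdot n|\ra+o(1)$, because $f(\cdot,k)$ and $n$ are Lipschitz. This gives (a). If $\zeta=\zeta_\e$, the second line vanishes and $\nabla\zeta=-\e^{-1}n\chi_{\Omega^\e}$. This gives (b).
\end{proof}

\section{Approximation by nonlinear diffusion}

A \emph{weak solution} of $(Z)_m$ is a nonnegative $u_m\in L^2(\Omega_T)$ with $p_m:=P_m(u_m)\in L^2(0,T;H^1(\Omega))$ which satisfies \eqref{W} with flux $f_m(x,u_m)-\nabla p_m$ and $r=0$. The same definition applies to the analogue of \eqref{res}.

Such solutions exist for the following choice. Take $f_m=f$. Take $P_m$ piecewise linear and strictly increasing, uniformly convergent to $P$ on $[0,1]$, and with slope $m$ on $[1,\infty)$. For $\lambda<0$ extend $f$ by zero and $P_m$ linearly. The problem is then uniformly parabolic, or uniformly elliptic, with a bounded continuous flux. Freezing the argument of $f$ and applying Schauder's theorem gives a solution, and testing with its negative part shows that $u_m\ge0$. If $f(\cdot,1)=0$, testing with $(u_m-1)_+$ shows that $u_m\le1$.

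\begin{proposition}\label{relaxed}
Assume \eqref{approx}, and let $u_m$ be weak solutions of $(Z)_m$ with initial data $u_0\in\A$. Then $(u_m-1)_+\to0$ in $L^1$, and every Young measure generated by a subsequence of $\min(u_m,1)$ is a relaxed solution of $(Z)$. The same holds for \eqref{res} with $w\in\A$. In particular both problems have relaxed solutions.
\end{proposition}

\begin{proof}
1. The proofs of \eqref{chain} and Lemma~\ref{diss}(a) apply to $(Z)_m$, for which all levels are regular. Hence $u_m$ satisfies \eqref{E} with $f_m$ and $P_m$. Let $B_m(\lambda)=\int_0^\lambda P_m$. Taking $\psi(p)=p$ in \eqref{chain} gives
$$
\operatorname*{ess\,sup}_t\int_\Omega B_m(u_m)+\int_{\Omega_T}|\nabla p_m|^2\le C.
$$
For $\kappa>0$ we have $B_m(\lambda)\ge P_m(1+\kappa)(\lambda-1-\kappa)_+$. It follows that $(u_m-1)_+\to0$ in $L^\infty(0,T;L^1)$.

Mass is conserved, so $|\{u_m(t)\le1\}|\ge|\Omega|-\int u_0>0$. On this set $p_m\le P_m(1)\le C$. By Poincar\'e's inequality, $p_m$ is bounded in $L^2(0,T;H^1)$. We pass to a subsequence such that $p_m\rightharpoonup p$ and $\hat u_m:=\min(u_m,1)$ generates $u(t,x,a)$.

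2. For smooth $\phi(x)$, the functions $t\mapsto\int u_m\phi$ are bounded in $H^1(0,T)$. Since $\hat u_m$ is bounded and $L^2$ embeds compactly in $(H^1)'$, we get $\hat u_m\to\la u\ra$ strongly in $L^2(0,T;(H^1)')$. Thus
\begin{equation}\label{product}
\int\hat u_mg_m\to\int\la u\ra g\quad\hbox{ whenever }g_m\rightharpoonup g\hbox{ in }L^2(0,T;H^1).
\end{equation}
Fix $k<1$ and let $P^k:=\min(P,P(k))$. The functions $g_m=\min(p_m,P_m(k))$ equal $P^k(\hat u_m)+o(1)$ uniformly. So \eqref{product} gives $\int\la uP^k(u)\ra=\int\la u\ra\la P^k(u)\ra$. As $P^k$ is nondecreasing, $P^k(u)$ does not depend on $a$. Letting $k\uparrow1$, we find that $P(u)$ does not depend on $a$ and that $p\ge P(u)$.

Next, $p_m(1-\hat u_m)=P(\hat u_m)(1-\hat u_m)+o(1)$ uniformly. Applying \eqref{product} to $g_m=p_m$ yields $\int(p-P(u))(1-\la u\ra)=0$. Hence $(u,p)\in\G$. Furthermore
$$
|p_m-P_m(k)|=p_m+P_m(k)-2\min(p_m,P_m(k))\rightharpoonup|p-P(k)|\quad\hbox{ in }L^2(0,T;H^1).
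$$

3. We can now pass to the limit in \eqref{W}. We can do so in \eqref{E} whenever $\{u=k\}$ is a null set, which excludes countably many $k$. For the excluded values, average the limits of \eqref{E} from the left and from the right.

For \eqref{res}, the bounds of step 1 follow by testing with the pressure, and \eqref{product} follows from Rellich's theorem. The rest is unchanged.
\end{proof}

\section{Stationary solutions at the wall}

In this section $v$ is a relaxed solution of \eqref{res} with pressure $q$, and $q_0$ is the trace of $q\in H^1(\Omega)$. It is a strong trace, and $q(z-\ell n(z))\to q_0(z)$ as $\ell\to0$ for a.e.\ $z\in\partial\Omega$. Since $\G$ is closed,
\begin{equation}\label{near}
\operatorname*{ess\,lim}_{\ell\to0}\ \dist\big(v(z-\ell n(z),a),\G^{-1}(q_0(z))\big)=0\quad\hbox{ for a.e. }(z,a).
\end{equation}
Let $T_i$ denote the projection of $[0,1]$ onto $I_i$.

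\subsection{The hyperbolic part of the flux}

We write $G\in\mathcal{DM}$ if $G\in L^\infty(\Omega;\R^d)$ and the functional $\varphi\mapsto\int_\Omega G\cdot\nabla\varphi$ on $C^\infty(\overline\Omega)$ is given by a finite measure on $\overline\Omega$. The first part of the next lemma is the weak trace of \cite{CF}. The second part is the reason for stretching the mollifier.

\begin{lemma}\label{DM}
Let $G\in\mathcal{DM}$. There are a finite measure $\mu$ on $\Omega$ and $N\in L^\infty(\partial\Omega)$ such that
\begin{equation}\label{green}
\int_\Omega G\cdot\nabla\varphi=\int_\Omega\varphi\,d\mu+\int_{\partial\Omega}N\varphi,
\end{equation}
and $\M_\e(\phi(z)G\cdot n)\to\int_{\partial\Omega}N\phi$ for all $\phi\in L^1(\partial\Omega)$. Moreover, with $C$ independent of $M$,
\begin{equation}\label{meso}
\limsup_{\e\to0}\M_\e\Big|\int\omega_\e(x,y)G(y)\cdot n(x)\,dy-N(z)\Big|\le\frac CM\|G\|_\infty.
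\end{equation}
\end{lemma}

\begin{proof}
Testing with $\varphi(1-\zeta_\e)$ shows that the boundary part of the measure, applied to $\varphi$, equals $\lim\M_\e(\varphi G\cdot n)$. This is bounded by $\|G\|_\infty\int_{\partial\Omega}|\varphi|$, and the first two claims follow.

For $x\in\Omega^\e$ define
$$
\varphi_x(y):=\int_0^\infty\omega_\e(x,y-tn(x))\,dt
$$
for $y\in\overline\Omega$ in a small fixed ball about $x$, and $\varphi_x:=0$ on the rest of $\overline\Omega$. For small $\e$ this function is smooth on $\overline\Omega$. It is supported in a cylinder of radius $M\e$ and height $5\e$, and is bounded by $C(M\e)^{1-d}$. Its derivative along $n(x)$ is $\omega_\e(x,\cdot)$, and its derivatives orthogonal to $n(x)$ are bounded by $C(M\e)^{-d}$. So \eqref{green} gives
$$
\Big|\int\omega_\e(x,y)G(y)\cdot n(x)\,dy-\int_{\partial\Omega}N\varphi_x\Big|\le\frac CM\|G\|_\infty+\int\varphi_x\,d|\mu|.
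$$
Applying $\M_\e$ to the last term gives at most $C_M|\mu|(\Omega^{5\e})$, which tends to zero. On $\partial\Omega$ the functions $\varphi_x$ form an approximate identity of mass $1+o(1)$. Therefore $\M_\e|\int_{\partial\Omega}N\varphi_x-N(z)|\to0$.
\end{proof}

\begin{lemma}\label{hyp}
For each $i$ and each $k\in I_i$, the field $G_{i,k}:=\la F(x,T_iv,k)\ra$ belongs to $\mathcal{DM}$.
\end{lemma}

\begin{proof}
Put $Z_k:=\la F(x,v,k)\ra-\nabla|q-s_i|$. By Lemma~\ref{diss}(b), the functional $\varphi\mapsto\int Z_k\cdot\nabla\varphi$ differs from a nonnegative one by a finite measure. Hence it is a finite measure on $\overline\Omega$. Checking the cases $v<\alpha_i$, $v\in I_i$ and $v>\beta_i$, we find
$$
G_{i,k}=Z_k-\tfrac12Z_{\alpha_i}-\tfrac12Z_{\beta_i}+\tfrac12\big(f(x,\beta_i)-f(x,\alpha_i)\big).\qedhere
$$
\end{proof}

\subsection{The normal derivative of the pressure}

\begin{proposition}\label{normal}
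The function $\nabla q\cdot n$ has a strong trace $D\in L^1(\partial\Omega)$.
\end{proposition}

\begin{proof}
Fix $\kappa>0$. We remove from $f$ its variation on the finitely many long intervals:
$$
\hat f(x,\lambda):=f(x,\lambda)-\sum_{|I_i|>\kappa}\big(f(x,T_i\lambda)-f(x,\alpha_i)\big).
$$
This function is continuous, and its oscillation in $\lambda$ on each set $\G^{-1}(s)$ is at most $\varpi(\kappa)$. Put $G:=\la\hat f(x,v)\ra$ and $G_0(z):=\hat f(z,\lambda_*(q_0(z)))$. By \eqref{near} and Fatou's lemma,
$$
\limsup_{\e\to0}\M_\e|G-G_0(z)|^2\le C\varpi(\kappa)^2.
$$
On the other hand,
$$
G-\nabla q=\la J_v\ra-\sum_{|I_i|>\kappa}G_{i,\alpha_i}.
$$
By \eqref{W} and Lemmas~\ref{DM} and~\ref{hyp}, the field $G-\nabla q$ satisfies an identity of the form \eqref{green}, with a finite measure on $\Omega$ and a bounded function $N$. Lemma~\ref{elliptic} now shows that $D_\kappa:=G_0\cdot n-N$ satisfies
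$$
\limsup_{\e\to0}\M_\e|\nabla q\cdot n-D_\kappa(z)|\le C\varpi(\kappa),
$$
where $C$ depends only on $\Omega$. Hence $D_\kappa$ is Cauchy in $L^1(\partial\Omega)$ as $\kappa\to0$, and its limit is the required trace.
\end{proof}

\subsection{Oscillations at the wall}

Any sequence $\e\to0$ has a subsequence $\e_j$ along which $v$ generates a Young measure on the wall. That is, there are probability measures $\nu_z$ on $[0,1]$ such that
\begin{equation}\label{young}
\M_{\e_j}\la\Theta(z,v)\ra\to\int_{\partial\Omega}\int\Theta(z,\lambda)\,d\nu_z(\lambda)\quad\hbox{ for all }\Theta\in L^1(\partial\Omega;C[0,1]).
\end{equation}
Weak traces of this type go back to work on the Dirichlet problem; see \cite{O}. By \eqref{near}, $\nu_z$ is supported in $\G^{-1}(q_0(z))$. Define
$$
\mathcal K(z):=\iint F(z,\lambda,k)\cdot n(z)\,d\nu_z(\lambda)\,d\nu_z(k).
$$

\begin{proposition}\label{sink}
For a.e.\ $z$ we have $\mathcal K(z)\ge0$. If $\mathcal K(z)=0$, then $f(z,\lambda)\cdot n(z)=D(z)$ for $\nu_z$-a.e.\ $\lambda$.
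\end{proposition}

\begin{proof}
1. Write $g(\lambda)=f(z,\lambda)\cdot n(z)$ and $\nu=\nu_z$. Test \eqref{W} and Lemma~\ref{diss}(b) with $\varphi(1-\zeta_{\e_j})$, and use Proposition~\ref{normal}. For a.e.\ $z$ we obtain
\begin{equation}\label{wall}
\int g\,d\nu=D,\qquad\int\sgn(\lambda-k)(g(\lambda)-g(k))\,d\nu(\lambda)\ge-|D|-|g(k)|.
\end{equation}
The inequality holds first for rational $k$, and then for all $k\in[0,1]$ by continuity. If $\nu$ is a Dirac mass, the proposition follows from the first identity. This covers the points where $q_0(z)$ is regular.

2. Integrating along normal lines, Proposition~\ref{normal} gives
$$
\int_{\partial\Omega}\sup_{0<\ell<\e}\big|q(z-\ell n(z))-q_0(z)+\ell D(z)\big|=o(\e).
$$
Consider the part of $\Omega^\e$ which projects onto $\{q_0=s_i,\ D>0\}$. There $q<s_i$, and hence $v\le\alpha_i$, outside a set of measure $o(\e)$. So $\nu_z=\delta_{\alpha_i}$ a.e.\ on $\{q_0=s_i,\ D>0\}$. In the same way $\nu_z=\delta_{\beta_i}$ a.e.\ on $\{q_0=s_i,\ D<0\}$.

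3. It remains to consider the case where $D(z)=0$ and $\nu$ is supported in $I_i=[\alpha,\beta]$. Put
$$
H^+(k):=\int_{(k,\beta]}g\,d\nu,\qquad H^-(k):=\int_{[k,\beta]}g\,d\nu.
$$
Since $\int g\,d\nu=0$, we have $\int\sgn(\lambda-k)g(\lambda)\,d\nu(\lambda)=H^+(k)+H^-(k)$. By symmetry,
\begin{equation}\label{KH}
\mathcal K(z)=2\int(H^++H^-)\,d\nu.
\end{equation}
At a zero $k$ of $g$, \eqref{wall} gives $H^+(k)=H^-(k)\ge0$. Also $H^-(\alpha)=H^+(\beta)=0$.

If $g(k)>0$, let $k_2$ be the first zero of $g$ in $[k,\beta]$, or $\beta$ if there is none. Then
$$
H^+(k)\ge H^+(k_2)\ge0,\qquad H^-(k)\ge\int_{[k,k_2]}|g|\,d\nu.
$$
If $g(k)<0$, let $k_1$ be the last zero of $g$ in $[\alpha,k]$, or $\alpha$ if there is none. Then
$$
H^-(k)\ge H^-(k_1)\ge0,\qquad H^+(k)\ge\int_{[k_1,k]}|g|\,d\nu.
$$
In each case the last integral is positive for $\nu$-a.e.\ such $k$. Thus $H^++H^-$ is nonnegative, and it is positive $\nu$-a.e.\ on $\{g\neq0\}$. We conclude by \eqref{KH}.
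\end{proof}

We now identify $\mathcal K$ with the boundary flux in Proposition~\ref{cp}(b).

\begin{lemma}\label{flux}
Define $K_\e$ with $u$ an independent copy of $v$. Then
$$
\lim_{M\to\infty}\limsup_{j\to\infty}\Big|\M_{\e_j}K_{\e_j}-\int_{\partial\Omega}\mathcal K\Big|=0.
$$
\end{lemma}

\begin{proof}
1. Fix $M$, and give the pairs $(x,y)$ the measure $\e^{-1}\chi_{\Omega^\e}(x)\omega_\e(x,y)\,dx\,dy$. Its $y$-marginal is at most $C_M\e^{-1}\chi_{\Omega^{5\e}}$. The joint law of $z(x)$ and $z(y)$ has density at most $C_M\e^{1-d}$ and is supported in $\{|z-z'|\le C_M\e\}$. Hence, if $g$ has strong trace $g_0$, both $g(x)$ and $g(y)$ approach $g_0(z(x))$ in $L^1$ of this measure.

Apply this to $\nabla q\cdot n$. Since $|n(x)-n(y)|\le C_M\e$, the gradient part of $K$ contributes $o(1)$. Apply it next to $q$. It follows that the distances of $v(x)$ and $v(y)$ from $\G^{-1}(q_0(z(x)))$ tend to zero in measure. In particular, the points $x$ for which $q_0(z(x))$ is regular contribute $o(1)$, and $\mathcal K=0$ at the corresponding points $z$.

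2. Let $S_i:=\{q_0=s_i\}\subset\partial\Omega$. On $\{z(x)\in S_i\}$ we may replace $v(x)$ and $v(y)$ by $T_iv(x)$ and $T_iv(y)$. The contribution of this set is therefore
$$
\M_\e\big\la\chi_{S_i}(z)\Psi_\e(x,T_iv(x))\big\ra+o(1),\qquad\Psi_\e(x,k):=\int\omega_\e(x,y)G_{i,k}(y)\cdot n(x)\,dy.
$$
By \eqref{young}, the weak trace of $G_{i,k}$ in Lemma~\ref{DM} is
$$
\Psi(z,k):=\int F(z,T_i\lambda,k)\cdot n(z)\,d\nu_z(\lambda).
$$
Both $\Psi_\e$ and $\Psi$ have modulus of continuity $\varpi$ in $k$. Applying \eqref{meso} on a finite $\kappa$-net of $I_i$ gives
$$
\limsup_{\e\to0}\M_\e\sup_{k\in I_i}|\Psi_\e(x,k)-\Psi(z,k)|\le C\varpi(\kappa)+\frac{C_\kappa}M.
$$
Using \eqref{young} once more, $\M_{\e_j}\la\chi_{S_i}\Psi(z,T_iv)\ra\to\int_{S_i}\mathcal K$. Letting $M\to\infty$ and then $\kappa\to0$ proves the claim on each $S_i$. Since $F$ is bounded and the sets $S_i$ are disjoint, the indices $i>i_0$ contribute an amount which is uniformly small for large $i_0$.
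\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{stat}}]
Let $v$ be any relaxed solution of \eqref{res}; one exists by Proposition~\ref{relaxed}. Apply Proposition~\ref{cp}(b) with $u$ an independent copy of $v$. Then $u-v+\tau(r-\tilde r)=0$, and Lemma~\ref{flux} gives
$$
\frac1\tau\int_\Omega\int_0^1\!\!\int_0^1|v(x,a)-v(x,b)|\,da\,db\,dx+\int_{\partial\Omega}\mathcal K\le0.
$$
By Proposition~\ref{sink} both terms vanish. Thus $v$ does not depend on $a$, and
$$
\M_{\e_j}|J_v\cdot n|\to\int_{\partial\Omega}\int|f(z,\lambda)\cdot n-D(z)|\,d\nu_z(\lambda)=0.
$$
The original sequence was arbitrary, so $\M_\e|J_v\cdot n|\to0$.

Proposition~\ref{cp}(a) now applies to any two solutions $v,\tilde v$ with data $w,\tilde w$. It gives
\begin{equation}\label{contr}
\|v-\tilde v\|\le\|w-\tilde w\|,
\end{equation}
and in particular uniqueness.
\end{proof}

\section{Uniqueness and convergence as $m\to\infty$}

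Let $R_\tau w$ denote the solution of \eqref{res}. It has the same mass as $w$, so $R_\tau$ maps $\A$ into itself. We first check that these barriers are dense.

\begin{lemma}\label{dense}
For $w\in\A$, $\|R_\tau w-w\|\to0$ as $\tau\to0$.
\end{lemma}

\begin{proof}
Let $v=R_\tau w$ with $\tau\le1$. Testing \eqref{W} with $q$ and using $(w-v)q\le P(1)$, we get $\tau\int|\nabla q|^2\le C$. Hence $\int(v-w)\varphi=\tau\int J_v\cdot\nabla\varphi\to0$ for smooth $\varphi$, and $v\rightharpoonup w$ in $L^2$.

Taking $\varphi=1$ in \eqref{E} gives
$$
\|v-k\|-\|w-k\|\le\int\sgn(v-k)(v-w)\le C\tau.
$$
Integrate in $k\in(0,1)$. Since the masses are equal, we find $\int v^2\le\int w^2+C\tau$. So the convergence is strong.
\end{proof}

The next estimate is a quantitative form of the classical argument of \cite{Be,CL}.

\begin{proposition}\label{squeeze}
Let $u_0\in\A$ and $\tau_0,\tau>0$. Put $v_0=R_{\tau_0}u_0$, $v_j=R_\tau v_{j-1}$ for $j\ge1$, and $L=\|u_0-v_0\|/\tau_0$. Then every relaxed solution $u$ of $(Z)$ with initial data $u_0$ satisfies, for a.e.\ $t$ and all $j\ge0$,
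\begin{equation}\label{est}
e_j(t):=\int_\Omega\la|u(t)-v_j|\ra\le\|u_0-v_0\|+L\sqrt{(t-j\tau)^2+\tau t}.
\end{equation}
\end{proposition}

\begin{proof}
By Theorem~\ref{stat}, Proposition~\ref{cp}(a) applies with $v=v_j$ for every $j$. The source of $v_0$ has norm $L$. The pair $v_1,v_0$ therefore gives $\|v_1-v_0\|\le L\tau$, and then \eqref{contr} gives $\|v_j-v_{j-1}\|\le L\tau$ for all $j\geq1$.

The pair $u,v_0$ gives $e_0(t)\le\|u_0-v_0\|+Lt$, which implies \eqref{est} for $j=0$. For $j\ge1$ the source of $v_j$ is $(v_{j-1}-v_j)/\tau$. The pair $u,v_j$ thus gives, in the weak sense,
$$
e_j'\le\frac{e_{j-1}-e_j}\tau,\qquad e_j(0)\le\|u_0-v_0\|+Lj\tau.
$$
Let $b_j(t)=\sqrt{(t-j\tau)^2+\tau t}$. Then $b_j(0)=j\tau$, and
$$
\frac{b_{j-1}-b_j}\tau\le\frac{b_{j-1}^2-b_j^2}{2\tau b_j}=\frac{2(t-j\tau)+\tau}{2b_j}=b_j'.
$$
So the right side of \eqref{est} is a supersolution, and \eqref{est} follows by induction on $j$ and Gronwall's inequality.
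\end{proof}

\begin{proof}[\textbf{Proof of Theorems~\ref{main} and~\ref{conv}}]
1. A relaxed solution exists by Proposition~\ref{relaxed}. Let $V(t)$ be the piecewise linear curve with $V(j\tau)=v_j$. It depends only on $u_0$, $\tau_0$ and $\tau$. By \eqref{est}, every relaxed solution satisfies
$$
\operatorname*{ess\,sup}_{0<t<T}\int_\Omega\la|u(t)-V(t)|\ra\le\|u_0-R_{\tau_0}u_0\|+L\big(\tau+\sqrt{\tau^2+\tau T}\big).
$$
By Lemma~\ref{dense}, the right side is arbitrarily small if we choose first $\tau_0$ and then $\tau$. It follows that $u$ does not depend on $a$, that it is unique, and that it belongs to $C([0,T];L^1(\Omega))$.

2. By \eqref{contr}, the curves built from $u_0$ and $\tilde u_0$ satisfy $\|V(t)-\tilde V(t)\|\le\|u_0-\tilde u_0\|$. Hence $\|u(t)-\tilde u(t)\|\le\|u_0-\tilde u_0\|$. Adding the conserved quantity $\int(u-\tilde u)$ to both sides gives the inequality in Theorem~\ref{main}.

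3. By Proposition~\ref{relaxed} and step 1, every Young measure generated by $\min(u_m,1)$ is the Dirac mass at $u$. Together with $(u_m-1)_+\to0$, this proves Theorem~\ref{conv}.

Finally, if $f(\cdot,1)=0$, the approximations constructed at the start of section 3 satisfy $u_m\le1$, and $P_m\to P$ uniformly on $[0,1]$. Their pressures therefore converge to $P(u)$.
\end{proof}

\appendix

\section{The normal flux for the Laplace equation with measure data}

The following linear estimate is used in Proposition~\ref{normal}. Related results on normal derivatives of functions whose Laplacian is a measure can be found in \cite{BP}.

\begin{lemma}\label{elliptic}
Let $q\in H^1(\Omega)$, and let $G$ and $G_0$ be bounded vector fields on $\Omega$ and $\partial\Omega$, respectively. Suppose that for a finite measure $\mu$ on $\Omega$ and some $N\in L^1(\partial\Omega)$,
$$
\int_\Omega(G-\nabla q)\cdot\nabla\varphi=\int_\Omega\varphi\,d\mu+\int_{\partial\Omega}N\varphi\quad\hbox{ for all }\varphi\in C^\infty(\overline\Omega).
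$$
If $\limsup_{\e\to0}\M_\e|G-G_0(z)|^2\le\eta^2$, then
$$
\limsup_{\e\to0}\M_\e|(G-\nabla q)\cdot n-N(z)|\le C(\Omega)\eta.
$$
\end{lemma}

\begin{proof}
1. Use the coordinates $x=z-\ell n(z)$ in a collar of $\partial\Omega$, and let $\nabla'$ be the gradient on $\partial\Omega$. The Euclidean metric differs from the product metric by $O(\ell)$. For $\varphi$ supported in the collar, the equation reads
\begin{equation}\label{cyl}
\int_0^\infty\!\!\int_{\partial\Omega}\big[j\,\partial_\ell\varphi+(Y'-\nabla'q)\cdot\nabla'\varphi\big]=\int\varphi\,d\mu+\int_{\partial\Omega}N\varphi,\qquad j=Y_0-\partial_\ell q.
\end{equation}
Here $j=-(1+O(\ell))(G-\nabla q)\cdot n$. The field $Y=(Y_0,Y')$ consists of the inward normal and tangential components of $G$, up to an error $O(\ell)(|G|+|\nabla q|)$.

Let $\xi(\ell)$ be a cutoff supported in the collar and equal to $1$ near $\ell=0$. Replace $q$, $Y_0$, $Y'$, $\mu$ by $\xi q$, $\xi Y_0+\xi'q$, $\xi Y'$, $\xi\mu-\xi'j$. Then \eqref{cyl} holds for all smooth $\varphi$ on $\partial\Omega\times[0,\infty)$, all data have compact support, and $j$ is unchanged near $\ell=0$. We can write $Y=\bar Y(z)\chi_{\{\ell<1\}}+\tilde Y$, where $\bar Y$ is bounded, $\tilde Y\in L^2$, and
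\begin{equation}\label{small}
\limsup_{\e\to0}\frac1\e\int_0^\e\|\tilde Y(\ell)\|^2_{L^2(\partial\Omega)}\,d\ell\le C\eta^2.
\end{equation}

2. Let $\Lambda=\sqrt{-\Delta_{\partial\Omega}}$, and let $e$ run over an orthonormal basis with $\Lambda e=\gamma e$. A subscript $e$ denotes the corresponding coefficient. We put $Y'_e=\gamma^{-1}\int_{\partial\Omega} Y'\cdot\nabla'e$ if $\gamma>0$, and $Y_e'=0$ otherwise. By Bessel's inequality, $\sum|Y_e'|^2\le\|Y'\|_{L^2(\partial\Omega)}^2$. Define
$$
\Gamma_0(\ell,\ell')=\tfrac12\big(\sgn(\ell'-\ell)\mathrm e^{-\gamma|\ell-\ell'|}-\mathrm e^{-\gamma(\ell+\ell')}\big),\qquad
\Gamma_1(\ell,\ell')=\tfrac\gamma2\big(\mathrm e^{-\gamma|\ell-\ell'|}-\mathrm e^{-\gamma(\ell+\ell')}\big).
$$
Then $\partial_{\ell'}\Gamma_0=\delta_\ell-\Gamma_1$, $\partial_{\ell'}\Gamma_1=-\gamma^2\Gamma_0$ and $\Gamma_1(\ell,0)=0$. Test \eqref{cyl} with smooth approximations of $\Gamma_0(\ell,\cdot)e(z)$. The terms containing $q$ cancel, and for a.e.\ $\ell$ we get
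\begin{equation}\label{rep}
j_e(\ell)=-\mathrm e^{-\gamma\ell}N_e+\int\Gamma_0\,d\mu_e(\ell')+\int_0^\infty\big(\Gamma_1Y_{0,e}-\gamma\Gamma_0Y_e'\big)\,d\ell'.
\end{equation}
We denote the three resulting parts of $j$ by $j^1$, $j^2$ and $j^3$.

3. The Poisson semigroup $\mathrm e^{-\ell\Lambda}$ is subordinate to the heat semigroup. It is therefore strongly continuous on $L^1(\partial\Omega)$, and its kernels are probability densities. Hence $j^1(\ell)\to-N$ in $L^1(\partial\Omega)$.

A unit point mass at $(z',\ell')$, with $\ell'>0$, contributes to $j^2(\ell)$ a function of $L^1$ norm at most $1$. For $\ell<\ell'$ this function is
$$
\tfrac12\big(\mathrm e^{-(\ell'-\ell)\Lambda}-\mathrm e^{-(\ell'+\ell)\Lambda}\big)\delta_{z'},
$$
which tends to zero in $L^1$ as $\ell\to0$. By dominated convergence, $j^2(\ell)\to0$ in $L^1(\partial\Omega)$.

4. The kernels in $j^3$ satisfy, uniformly in $\gamma$,
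$$
|\Gamma_1|+\gamma|\Gamma_0|\le2\gamma\mathrm e^{-\gamma|\ell-\ell'|},\qquad|\Gamma_1|+\gamma|\Gamma_0|\le\frac{C\ell}{\ell'^2}\quad\hbox{ if }\ell'\ge2\ell.
$$
Their integrals over $0<\ell'<1$ are uniformly bounded, and tend to zero with $\ell$ for each fixed $\gamma$. By Parseval's identity and dominated convergence, the contribution of $\bar Y\chi_{\{\ell<1\}}$ tends to zero in $L^2(\partial\Omega)$.

Now let $\ell<\e$, and split $\tilde Y$ at $\ell'=2\e$. By the first kernel bound and Young's inequality, the part $\ell'<2\e$ contributes at most
$$
\frac C\e\int_0^{2\e}\|\tilde Y(\ell')\|^2_{L^2(\partial\Omega)}\,d\ell'
$$
to $\frac1\e\int_0^\e\|j^3\|^2_{L^2(\partial\Omega)}\,d\ell$. By the second bound, the contribution of $\ell'>2\e$ has $L^2(\partial\Omega)$ norm at most
$$
C\e\int_{2\e}^\infty\|\tilde Y(\ell')\|_{L^2(\partial\Omega)}\frac{d\ell'}{\ell'^2}.
$$
Summing over dyadic intervals and using \eqref{small}, we see that the upper limit of this expression is at most $C\eta$. Altogether
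$$
\limsup_{\e\to0}\frac1\e\int_0^\e\|j(\ell)+N\|_{L^1(\partial\Omega)}\,d\ell\le C\eta,
$$
which proves the lemma.
\end{proof}

\end{document}
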